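\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algo}[theorem]{Algorithm}
\newtheorem{question}[theorem]{Question}
\newcommand{\claim}[2]{\par\medskip\noindent(#1)\ \emph{#2}\par\medskip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lev}{lev}

\title{Induced detours and hole lengths:\\ structure and algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

A hiker wishes to go from a village $s$ to a village $t$. She likes long
walks, but she cannot resist an obvious shortcut: whenever a single trail
joins two junctions of her route, she takes it. Represent the junctions by
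vertices and the trails by edges. The routes she is able to follow are then
the \emph{induced paths} from $s$ to $t$. Breadth-first search finds a
shortest one, and finding a longest one is NP-hard. A more modest request lies
between the two: can she walk at least $k$ trails more than she has to?

Berger, Seymour and Spirkl~\cite{BSS} gave a polynomial algorithm for $k=1$.
Chudnovsky, Scott and Seymour~\cite{CSS} record the problem as open already
for $k=3$. We solve it for every $k$.

\begin{main}\label{t:A}
Given a graph $G$ with $n$ vertices, two vertices $s,t$ and an integer
$k\ge1$, one can find in time $n^{O(k)}$ an induced path from $s$ to $t$ of
length at least $\dist(s,t)+k$, or decide that there is none.
\end{main}

Round trips raise a companion problem: does a graph have induced cycles of $k$
different lengths? Chudnovsky and Maier~\cite{CM} recently gave a polynomial
algorithm for $k=3$, and to our knowledge no larger value had been treated.
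Here too we handle every $k$, and the lengths we find are the smallest ones.

\begin{main}\label{t:B}
Given a graph $G$ with $n$ vertices and an integer $k\ge1$, one can compute in
time $n^{O(k^5)}$ the $k$ smallest numbers that are lengths of holes of $G$
(all of them if there are fewer than $k$), with a hole of each of these lengths.
\end{main}

Both proofs start from the method of Chapter~6 of Trotignon's
thesis~\cite{T}: guess a few vertices of a smallest object, called its
\emph{frame}, and rebuild the rest with shortest paths. The lemmas of that
chapter show that replacing a piece of the object by a shortest path always
succeeds. In our problems it may fail. We show, however, that failures are
useful: a few of them yield one unit of detour, and many of them yield many
hole lengths. So the failures that matter are confined to a bounded number of
places, which we add to the frame.

\begin{description}
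\item[Section 1: Basic notions.] We fix the vocabulary and a way of breaking
ties between paths.
\item[Section 2: State of the art.] We recall earlier results and say what we
borrow from them.
\item[Section 3: Induced detours.] We prove Theorem~\ref{t:A}.
\item[Section 4: Holes of many lengths.] We show that a suitably chosen hole
consists of few successive shortest paths, and deduce Theorem~\ref{t:B}.
\item[Section 5: Hard problems.] We show that the exponents must grow with $k$,
unless $\mathrm{FPT}=\mathrm{W}[1]$.
\item[Section 6: Open questions.] We list what remains.
\end{description}

\section{Basic notions}

Graphs are finite and simple. A \emph{path} need not be induced unless we say
so. A \emph{hole} is an induced cycle with at least four vertices. The
\emph{length} $|P|$ of a path or hole $P$ is its number of edges. We often
identify a path with its vertex set. Two sets of vertices \emph{touch} if they
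intersect or if some edge has an end in each of them. Otherwise they are
\emph{anticomplete}.

Number the edges of $G$ and give the $i$th edge the weight $1+2^{-i}$. Distinct
sets of edges have distinct weights, and a set with fewer edges is
\emph{lighter}. Hence, in any induced subgraph, the lightest path between two
given vertices is unique when it exists. It is a shortest path, so it is
induced, and it can be computed in polynomial time.

\section{State of the art}

Detection by shortest paths goes back to the work of Chudnovsky and Seymour on
Berge graphs, published in~\cite{CCLSV}. In~\cite{T}, which reports joint work
with Maffray, it is applied to prisms and to line graphs of subdivisions of
$K_4$. Deleting the neighbours of a part that has already been recovered is a
form of \emph{cleaning}~\cite{CCLSV,CSS}. We take the weights of Section~1
from Cook and Seymour~\cite{CS}.

For paths that need not be induced, finding a path of length at least
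$\dist(s,t)+k$ is fixed-parameter tractable (Bez\'akov\'a, Curticapean, Dell
and Fomin~\cite{BCDF}, from whom we take the word \emph{detour}). For induced
paths, one cannot simply guess a remote vertex and route the path through it:
by a result of Bienstock~\cite{B}, deciding whether some induced path from $s$
to $t$ contains a given vertex is NP-complete.

The closest work to Theorem~\ref{t:A} is the case $k=1$ in~\cite{BSS}, whose
algorithm was later accelerated by Chiu and Lu~\cite{CL}. We borrow its general
plan: recover the two ends of the path together, by dynamic programming over
the distance levels, and then join them. What is new is the count of the places
where this recovery can go wrong (Lemma~\ref{l:frame}).

The algorithm of~\cite{BSS} also decides whether all holes of a graph have the
same length. The structure of such graphs, for lengths at least seven, is
described by Cook et al.~\cite{Same}. Chudnovsky and Maier~\cite{CM} prove that
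graphs with boundedly many induced cycle lengths, and with no large clique or
induced complete bipartite graph, have bounded treewidth. They deduce an
$O(n^{7.75})$ algorithm that finds induced cycles of three different lengths.
Our proofs use none of these structural results.

\section{Induced detours}

In this section $G$ is connected, $s\ne t$, $k\ge1$ and $d=\dist(s,t)$. The
\emph{level} of a vertex $v$ is $\lev(v)=\dist(s,v)$. Paths are directed, and
the \emph{cost} of a path $P$ from $u$ to $v$ is
\[
|P|-\bigl(\lev(v)-\lev(u)\bigr).
\]
This is the sum of the costs of its edges, each of which is $0$, $1$ or $2$. A
path of cost $0$ is \emph{rising}. Such a path goes up one level at each step,
so it is induced. A \emph{detour} is an induced path from $s$ to $t$ of cost at
least $k$, that is, of length at least $d+k$.

\subsection{Thin paths}

\begin{lemma}\label{l:count}
Let $M$ be a set of levels. A path of cost $\gamma$ has at most $|M|+\gamma$
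vertices whose level is in $M$.
\end{lemma}

\begin{proof}
Let the path go from $u$ to $v$, and put $\Delta=\lev(v)-\lev(u)$. It has
$\gamma+\Delta+1$ vertices. It meets at least $\Delta+1$ levels, so at least
$\Delta+1-|M|$ of its vertices have their level outside $M$.
\end{proof}

A path is \emph{thin} if it has at most $2k+4$ vertices in each level. Thin
detours are easy to find.

\begin{algo}\label{a:thin}\mbox{}
\begin{description}
\item[\sc Input:] $G$, $s$, $t$ and $k$.
\item[\sc Output:] A thin detour if there is one.
\item[\sc Method:] Call a set $Y$ of vertices of levels at most $i$
\emph{$i$-admissible} if:
\begin{itemize}
\item $Y$ has at most $2k+4$ vertices in each level, contains $s$, and contains
$t$ if $i\ge d$;
\item every component of $G[Y]$ is a path that meets level $i$;
\item every vertex of $Y$ of level less than $i$ has its \emph{final degree} in
$G[Y]$, namely $1$ for $s$ and $t$, and $2$ for the other vertices.
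\end{itemize}
The \emph{signature} of $Y$ consists of $|Y|$, the vertices of $Y$ in level
$i$, their degrees in $G[Y]$, and their partition by the components of $G[Y]$.

Start from $\{s\}$. For $i=1,2,\dots$, extend each stored $(i-1)$-admissible
set by at most $2k+4$ vertices of level $i$ in all possible ways, and store one
$i$-admissible set for each signature. Return a stored set that induces a
detour, if there is one.
\item[\sc Complexity:] $n^{O(k)}$.
\end{description}
\end{algo}

\begin{proof}
Edges join equal or consecutive levels. So whether an extension of $Y$ is
admissible, and its signature if it is, depend only on the signature of $Y$ and
on the added vertices. By induction, every signature of an admissible set is
stored.

A thin detour whose highest level is $i$ is $i$-admissible. Whether an
$i$-admissible set induces a detour can be read from its signature: we need
$i\ge d$, one component, final degrees everywhere, and more than $d+k$
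vertices. Finally, there are $n^{O(k)}$ signatures.
\end{proof}

\subsection{Crossing from one path to another}

The next lemma turns a failed replacement into one unit of cost.

\begin{lemma}\label{l:cross}
Let $a,b$ be vertices of one level and $a',b'$ vertices of a higher level. Let
$A,A^*$ be rising paths from $a$ to $a'$, and $B,B^*$ rising paths from $b$ to
$b'$. Suppose that $A$ is anticomplete to $B$, that $A^*$ is anticomplete to
$B^*$, and that $A^*$ touches $B$. Then $G[A\cup A^*\cup B\cup B^*]$ contains
an induced path from $a$ to $b'$ and an induced path from $b$ to $a'$, at least
one of which has positive cost.
\end{lemma}

\begin{proof}
Since $G[A^*\cup B]$ is connected, paths of both kinds exist. Suppose that all
of them are rising. Let $x$ be the highest vertex of $B$ that touches $A^*$,
and let $x^*$ be the highest vertex of $A^*$ that touches $B$.

Since $b'\in B^*$, we have $x\ne b'$. Hence $x\notin A^*$, for otherwise its
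successor on $B$ would touch $A^*$. Going up $B$ from $x$, let $y$ be the first
vertex that touches $B^*$. It exists because $b'\in B^*$. Moreover $y\notin
B^*$: if $y=x$ this is because $x$ touches $A^*$, and otherwise it is because
the predecessor of $y$ on $B$ does not touch $B^*$.

Now follow $B^*$ from $b$ to the first neighbour of $y$, step to $y$, and go
down $B$ to $x$. Then step to the last neighbour of $x$ on $A^*$, and follow
$A^*$ to $a'$. By the choice of $x$ and $y$, this is an induced path from $b$
to $a'$. So it is rising, and $x$ has a neighbour on $A^*$ in the next level
up. Therefore $\lev(x^*)>\lev(x)$.

The hypotheses are unchanged if we exchange $B$ with $A^*$ and $B^*$ with $A$.
So we also have $\lev(x)>\lev(x^*)$, a contradiction.
\end{proof}

\subsection{The frame of a lightest detour}\label{s:frame}

Throughout this subsection we suppose that $G$ has a detour but no thin detour.
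Let $P=p_0p_1\cdots p_L$ be the lightest detour, and write $P[i,j]$ for its
subpath from $p_i$ to $p_j$. Let $\alpha$ be the smallest index and $\beta$ the
largest index such that
\[
\alpha+\dist(p_\alpha,t)\ge d+k,\qquad \lev(p_\beta)+L-\beta\ge d+k .
\]
We call $P_0=P[0,\alpha]$ the \emph{head} and $P_1=P[\beta,L]$ the \emph{tail}.
Any induced path from $s$ to $t$ that begins with the head, or that ends with
the tail, is a detour.

\begin{lemma}\label{l:head}
The head and the tail have cost at most $k+1$, and $\beta\ge\alpha+2$. In
particular they are anticomplete.
\end{lemma}

\begin{proof}
We have $\alpha\ge1$ and $\beta\le L-1$. Each of the two left-hand sides above
changes by at most $2$ when its index changes by $1$. By the choice of $\alpha$
and $\beta$, both are therefore at most $d+k+1$. The cost of the head is
$\alpha-\lev(p_\alpha)\le\alpha+\dist(p_\alpha,t)-d\le k+1$. The cost of the
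tail is $L-\beta-d+\lev(p_\beta)\le k+1$.

By Lemma~\ref{l:count}, each of them has at most $k+2$ vertices in each level.
Since $P$ is not thin, they do not cover $P$.
\end{proof}

A level is \emph{special} if it contains an end of $P_0$ or $P_1$, or an end of
an edge of positive cost of $P_0$ or $P_1$. There are at most $4k+8$ special
levels. The lowest and highest levels met by each $P_j$ are special.

A \emph{band} is an interval of levels $[h,h']$ such that $h'\ge h+2$ and no
special level lies strictly between $h$ and $h'$. Suppose that $P_j$ has a
vertex strictly inside a band. Such a vertex is not an end of $P_j$, and both
of its edges on $P_j$ have cost $0$. So it lies on a rising subpath $T_j$ of
$P_j$ from level $h$ to level $h'$. Since $P_j$ cannot go down through the
band, it stays in levels at most $h$ before $T_j$, and in levels at least $h'$
after $T_j$. We call $T_j$ the \emph{strand} of $P_j$ in the band. A band has
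zero, one or two strands.

A \emph{substitute} for a band consists of a rising path $T_j^*$ for each
strand $T_j$, with the same ends as $T_j$. We require that replacing all the
strands at once turns $P_0,P_1$ into two anticomplete induced paths
$P_0^*,P_1^*$. A band is \emph{bad} if it has a substitute whose total weight
is less than that of its strands.

\begin{lemma}\label{l:frame}
There is a set $M$ of at most $12k+8$ levels, containing the special levels,
such that every bad band has a level of $M$ strictly inside it.
\end{lemma}

\begin{proof}
For each bad band, fix a substitute that is lighter than its strands.

\claim{1}{A bad band has two strands, and $T_j^*$ touches $T_{1-j}$ for some
$j\in\{0,1\}$.}

Choose $j$ such that $T_j^*$ is lighter than $T_j$. Suppose that $P_j^*$ is
anticomplete to $P_{1-j}$.

If $j=0$, let $J$ be the lightest path from $s$ to $p_\beta$ in $G[P_0^*\cup
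P[\alpha,\beta]]$. It is lighter than $P[0,\beta]$. The set $P_0^*\cup
P[\alpha,\beta-1]$ is anticomplete to $P_1-p_\beta$, so $J\cup P_1$ is an
induced path from $s$ to $t$. It ends with the tail, so it is a detour lighter
than $P$, a contradiction. If $j=1$, we reach the same contradiction by
appending to the head the lightest path from $p_\alpha$ to $t$ in
$G[P[\alpha,\beta]\cup P_1^*]$.

So $P_j^*$ touches $P_{1-j}$. But $P_j^*$ is anticomplete to $P_{1-j}^*$, and
$P_j$ is anticomplete to $P_{1-j}$. Hence the strand $T_{1-j}$ exists and
$T_j^*$ touches it. This proves (1).

\claim{2}{There is no sequence of bad bands $[h_i,h_i']$, $1\le i\le 2k+1$,
with $h_{i+1}\ge h_i'+2$ for $1\le i\le 2k$.}

Suppose there is one. Let $U_i$ be the set of vertices of the strands and of
the substitute of the $i$th band. For all $j,j'\in\{0,1\}$, the graph $G[U_i]$
contains an induced path from the bottom of $T_j$ to the top of $T_{j'}$. If
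$j=j'$ we take the strand, and otherwise we apply (1) and
Lemma~\ref{l:cross}. By the same lemma, for some pair $(j,j')$ this path can be
chosen with positive cost. Call such a pair \emph{costly} for the band.

Put $j_0=0$ and $j_{2k+1}=1$. For each even $i$ with $2\le i\le 2k$, let
$(j_{i-1},j_i)$ be a costly pair for the $i$th band. This defines
$j_0,\dots,j_{2k+1}$ without conflict. For $1\le i\le 2k+1$, let $K_i$ be an
induced path of $G[U_i]$ from the bottom of $T_{j_{i-1}}$ to the top of
$T_{j_i}$, of positive cost when $i$ is even.

Let $N_0$ be the subpath of $P_0$ from $s$ to the start of $K_1$. For $1\le
i\le 2k$, let $N_i$ be the subpath of $P_{j_i}$ from the end of $K_i$ to the
start of $K_{i+1}$. Let $N_{2k+1}$ be the subpath of $P_1$ from the end of
$K_{2k+1}$ to $t$. Consider the concatenation
\[
W=N_0K_1N_1K_2\cdots K_{2k+1}N_{2k+1}.
\]
The path $K_i$ lies in the levels $[h_i,h_i']$. The path $N_i$ lies in the
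levels $[h_i',h_{i+1}]$, where we put $h_0'=0$ and $h_{2k+2}=\infty$. Two
non-consecutive pieces of $W$ are thus at least two levels apart, and so they
are anticomplete.

Let $u$ be the common end of $K_i$ and $N_i$. The set $N_i-u$ is anticomplete
to both strands of the $i$th band, $u$ excepted, because $P_0,P_1$ are
anticomplete induced paths. It is anticomplete to the substitute, $u$ excepted,
because the same is true of $P_0^*,P_1^*$. So $N_i-u$ is anticomplete to
$U_i-u$. The same argument applies to $N_{i-1}$ and $K_i$.

Therefore $W$ is an induced path from $s$ to $t$, and its cost is at least $k$.
A level strictly inside one of our bands contains at most four vertices of $W$.
In any other level, all vertices of $W$ belong to $P_0\cup P_1$, so there are
at most $2k+4$ of them. Thus $W$ is a thin detour, a contradiction. This
proves (2).

\medskip
Now choose bad bands greedily. Let $[h_1,h_1']$ be a bad band with $h_1'$
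minimum. Given $[h_i,h_i']$, let $[h_{i+1},h_{i+1}']$ be a bad band with
$h_{i+1}\ge h_i'+2$ and, subject to this, with $h_{i+1}'$ minimum. By (2), the
process stops after at most $2k$ bands. Let $M$ consist of the special levels
and of the levels $h_i'-1,h_i',h_i'+1,h_i'+2$ for all $i$. Then
$|M|\le 12k+8$.

Let $[h,h']$ be any bad band. Since the process has stopped, some $i$ satisfies
$h\le h_i'+1$. For the smallest such $i$, the band $[h,h']$ was a candidate at
step $i$, so $h'\ge h_i'$. The level $\max(h+1,h_i'-1)$ then belongs to $M$ and
lies strictly between $h$ and $h'$.
\end{proof}

The \emph{frame} of $P$ is the pair $(X_0,X_1)$, where $X_j$ lists in order the
vertices of $P_j$ whose level is in $M$. By Lemmas~\ref{l:count}
and~\ref{l:head}, each list has at most $13k+9$ entries.

\subsection{The algorithm}

\begin{algo}\label{a:detour}\mbox{}
\begin{description}
\item[\sc Input:] $G$, $s$, $t$ and $k$.
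\item[\sc Output:] A detour if there is one, and ``No detour'' otherwise.
\item[\sc Method:] Run Algorithm~\ref{a:thin}, and stop if it finds a detour.
Otherwise consider all pairs $(X_0,X_1)$ of lists of at most $13k+9$ vertices.
For each pair do the following, abandoning the pair if a step is impossible.
\begin{enumerate}
\item Call two consecutive entries of a list a \emph{gap} if they are
non-adjacent. Group together the gaps that go from the same level $h$ to the
same level $h'$. Each group must have $h'\ge h+2$ and contain one or two gaps.
\item For each group, compute the lightest system of pairwise anticomplete
rising paths, one across each gap, such that the interior of each path is
anticomplete to all entries of $X_0,X_1$ other than its two ends.
\item Insert these paths into $X_0$. The result must be an induced path $H$
starting at $s$. Let $u$ be its other end.
\item Delete from $G$ the vertices of $H-u$ and their neighbours, except $u$.
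Compute a shortest path $J$ from $u$ to $t$ in what remains. If $H\cup J$ is a
detour, return it.
\end{enumerate}
If no pair succeeds, return ``No detour''.
\item[\sc Complexity:] $n^{O(k)}$.
\end{description}
\end{algo}

\begin{proof}
Any path that is returned is a detour. Conversely, suppose that $G$ has a
detour but no thin one. We use the notation of Subsection~\ref{s:frame}, and we
examine the moment when $(X_0,X_1)$ is the frame of $P$.

A vertex of $P_j$ whose level is not in $M$ lies strictly between two
consecutive levels $h<h'$ of $M$, and $[h,h']$ is a band. So the gaps are
exactly the pairs of ends of the strands of these bands, and each group
corresponds to one band.

A vertex strictly inside such a band has all its neighbours in the levels
$[h,h']$. In these levels, every vertex of $P_0\cup P_1$ is an entry of the
frame or an interior vertex of a strand of the band. Hence the systems allowed
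in Step~2 are exactly the substitutes for the band. The strands form one of
them. By Lemma~\ref{l:frame} the band is not bad, so the strands form the
lightest one, and Step~2 recovers them. Therefore $H$ is the head of $P$.

In Step~4 the path $P[\alpha,L]$ survives, so $J$ exists. Then $H\cup J$ is an
induced path from $s$ to $t$ that begins with the head, so it is a detour.

There are $n^{O(k)}$ pairs of lists, and it remains to see that Step~2 takes
polynomial time. For a group with one gap, it is a lightest path computation.
For a group with two gaps, form a digraph whose nodes are the pairs $(x,y)$ of
distinct non-adjacent vertices of a common level, where $x$ is permitted on the
first path and $y$ on the second. Put an arc from $(x,y)$ to a pair $(x',y')$
of the next level when $xx',yy'$ are edges and $xy',yx'$ are not. Give this arc
the total weight of $xx'$ and $yy'$. The allowed systems correspond to the
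directed paths between two prescribed nodes, and we take the lightest.
\end{proof}

This proves Theorem~\ref{t:A}.

\section{Holes of many lengths}

\subsection{Cutting a hole into lightest paths}

Let $C$ be a hole of $G$, with vertices $v,q_0,q_1,\dots,q_m$ in order. Write
$Q[i,j]$ for the path $q_i\cdots q_j$. For $0\le a<m$, let $G_a$ be obtained
from $G$ by deleting $v,q_0,\dots,q_{a-1}$ and all their neighbours, except
$q_a$ and $q_m$. Then $G_a$ contains $Q[a,m]$, and it contains $G_{a'}$ for
$a'\ge a$. We will often use the following observation.
\begin{itemize}
\item[$(*)$] If $J$ is an induced path of $G_a$ from $q_a$ to $q_m$, then
$v,q_0,\dots,q_{a-1}$ and the vertices of $J$ induce a hole.
\end{itemize}

We define the \emph{breakpoints} $0=b_0<b_1<\dots<b_r=m$ of $C$. Given $b_i<m$,
let $b_{i+1}$ be the largest index $b$ such that $Q[b_i,b]$ is the lightest
path of $G_{b_i}$ from $q_{b_i}$ to $q_b$. The index $b=b_i+1$ always
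qualifies. Our structure theorem is the following.

\begin{theorem}\label{t:steps}
Suppose that $C$ is the lightest hole of its length, and that the holes shorter
than $C$ have exactly $c$ different lengths. Then $r\le 75c^5+1$.
\end{theorem}

\subsection{Proof of Theorem~\ref{t:steps}}

Let $\Lambda$ be the set of lengths of the holes shorter than $C$. The
\emph{gain} of a hole $H$ is $|C|-|H|$. Let $\Sigma$ be the set of positive
gains, so that $|\Lambda|=|\Sigma|=c$.

A \emph{shortcut} is a shortest path $R$ of $G_a$ from $q_a$ to $q_z$, for some
$a<z$, such that $R\cup Q[z,m]$ is an induced path and $|R|<z-a$. Its
\emph{gain} is $\sigma=z-a-|R|$, and $\sigma\in\Sigma$ by $(*)$. Its
\emph{foot} is the interval $[a,e]$, where $e=a+|R|$. Note that $z=e+\sigma$,
and that $|R|\ge2$ because $C$ has no chord.

\claim{1}{For $0\le i\le r-2$, there is a shortcut whose foot is contained in
$[b_i,b_{i+1}+1]$.}

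Put $a=b_i$ and $b=b_{i+1}+1$. Consider the pairs $(z,R)$ such that $z\ge b$
and $R$ is a path of $G_a$ from $q_a$ to $q_z$ with $|R|\le b-a$. By the
definition of $b_{i+1}$, there is such a pair $(b,R_0)$ with $R_0$ lighter than
$Q[a,b]$.

Let $(z,R)$ be any pair that minimizes $|R|-z$. Then $R$ is a shortest path of
$G_a$. If $R-q_z$ touched some $q_j$ with $j>z$, then $G_a$ would contain a
path from $q_a$ to $q_j$ of length at most $|R|$, contrary to minimality. So
$R\cup Q[z,m]$ is an induced path.

The minimum is at most $|R_0|-b\le-a$. If it were equal to $-a$, then $(b,R_0)$
would attain it. By $(*)$, we would then get a hole of the same length as $C$
and lighter than $C$. So $|R|<z-a$, and $R$ is the required shortcut. This
proves (1).

\medskip
If $c=0$, there is no shortcut, and (1) gives $r=1$. From now on $c\ge1$. Fix
$\sigma\in\Sigma$, and let $D$ be the set of the numbers
\[
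\sigma-1,\quad \sigma,\quad \sigma+1,\quad \ell+\sigma-1,\quad \tau-\sigma+1,
\quad \frac{\ell+\tau_1+\tau_2}{2}-\sigma ,
\]
where $\ell\in\Lambda$ and $\tau,\tau_1,\tau_2\in\Sigma$. Then
$|D|\le 3+2c+c^3\le6c^3$.

Consider two shortcuts of gain $\sigma$ with feet $[a,e]$ and $[a',e']$, where
$e<a'$. Their \emph{window} is the real interval $[a'-e,\,e'-a]$. They are
\emph{linked} if their window meets $D$.

\claim{2}{Let $R,R'$ be shortcuts of gain $\sigma$ with feet $[a,e]$ and
$[a',e']$, where $e<a'$. If they are not linked, then $a'\ge e+\sigma+2$ and
$R$ is anticomplete to $R'$.}

Put $\rho=|R|$, $\rho'=|R'|$, $z=e+\sigma$ and $z'=e'+\sigma$. The window has
width $\rho+\rho'$. We have $z'\ge z+2$, so $R$ is anticomplete to $Q[z',m]$.
The window has integer ends and avoids $\sigma-1,\sigma,\sigma+1$, so there are
two cases.

\medskip\noindent\emph{Case 1: $a'-e\ge\sigma+2$, that is, $a'\ge z+2$.}

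Suppose that $R$ touches $R'$. Let $J$ be a shortest path from $q_z$ to
$q_{a'}$ in $G[R\cup R']$. Then $1\le|J|\le\rho+\rho'+1$. The interior of
$Q[z,a']$ is anticomplete to $R-q_z$ and to $R'-q_{a'}$. So $J\cup Q[z,a']$ is
a hole, of length $\ell=a'-z+|J|$. The number
\[
\ell+\sigma-1=(a'-e)+(|J|-1)
\]
lies in the window. In particular $\ell\le e'-a<|C|$, so $\ell\in\Lambda$.
Hence $R$ and $R'$ are linked, a contradiction. Thus (2) holds in this case.

\medskip\noindent\emph{Case 2: $e'-a\le\sigma-2$.}

We show that this case does not occur. Here $\sigma\ge3$ and
\begin{equation}\label{e:far}
z-a'=\sigma-(a'-e)\ge\rho+\rho'+2. \tag{$\dagger$}
\end{equation}

Suppose first that $R$ touches $R'$. Let $J$ be a shortest path from $q_a$ to
$q_{z'}$ in $G[R\cup R']$. Again $1\le|J|\le\rho+\rho'+1$. The path $J\cup
Q[z',m]$ is an induced path of $G_a$. By $(*)$, it gives a hole of gain
$\tau=z'-a-|J|$. The number
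\[
\tau-\sigma+1=(e'-a)-(|J|-1)
\]
lies in the window. In particular $\tau>0$, so $\tau\in\Sigma$. Hence $R$ and
$R'$ are linked, a contradiction.

So $R$ is anticomplete to $R'$. Let $x$ be the largest index at most $a'$ such
that $q_x$ touches $R$. Since $q_{a+1}$ touches $R$ and $q_{a'}\in R'$ does
not, we have $a<x<a'$. Also $q_x\notin R$, for otherwise $q_{x+1}$ would touch
$R$. Similarly, let $y$ be the smallest index at least $z$ such that $q_y$
touches $R'$. Then $z<y<z'$ and $q_y\notin R'$.

Let $R_1$ be the subpath of $R$ from $q_a$ to the first neighbour of $q_x$, and
$R_2$ the subpath of $R$ from the last neighbour of $q_x$ to $q_z$. Let $R_1'$
be the subpath of $R'$ from $q_{a'}$ to the first neighbour of $q_y$, and
$R_2'$ the subpath of $R'$ from the last neighbour of $q_y$ to $q_{z'}$. We
build three holes.

\begin{itemize}
\item The set $R_1\cup Q[x,a']\cup R'\cup Q[z',m]$ induces a path of $G_a$.
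Indeed, its last three parts form an induced path, and $q_x$ is the only vertex
of that path that touches $R$. By $(*)$, we get a hole of gain
\[
\tau_1=\sigma+(x-a)-|R_1|-1 .
\]
Since $R$ is a shortest path of $G_a$, we have $|R_1|\le x-a+1$. So
$\tau_1\ge\sigma-2>0$, and $\tau_1\in\Sigma$.

\item The set $R\cup Q[z,y]\cup R_2'\cup Q[z',m]$ induces a path of $G_a$.
Indeed, its first two parts form an induced path, and so do its last two. The
only edge between these two paths joins $q_y$ to the first vertex of $R_2'$. By
$(*)$, we get a hole of gain
\[
\tau_2=\sigma+(z'-y)-|R_2'|-1 .
\]
Since $R'$ is a shortest path of $G_{a'}$, we have $|R_2'|\le z'-y+1$. So
$\tau_2\ge\sigma-2>0$, and $\tau_2\in\Sigma$.

\item The induced paths $R_2\cup Q[z,y]$ and $Q[x,a']\cup R_1'$ are disjoint.
By \eqref{e:far} and the choice of $x$ and $y$, there are just two edges
between them: one from $q_x$ to the first vertex of $R_2$, and one from $q_y$
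to the last vertex of $R_1'$. So they induce a hole, of length
\[
\ell=(a'-x)+(y-z)+|R_2|+|R_1'|+2 .
\]
By \eqref{e:far}, we have $\ell\le(a'-a)+(z'-z)+\rho+\rho'\le z'-a-2<|C|$. So
$\ell\in\Lambda$.
\end{itemize}
When we add the three equations, $x$ and $y$ disappear. Since $z'-z=e'-e$, we
obtain
\[
\frac{\ell+\tau_1+\tau_2}{2}-\sigma
=\frac{(a'-e)+(e'-a)}{2}+\frac{(|R_2|-|R_1|)+(|R_1'|-|R_2'|)}{2}.
\]
The first term on the right is the centre of the window. The second has
absolute value at most $(\rho+\rho')/2$, which is half its width. So $R$ and
$R'$ are linked, a contradiction. This proves (2).

\claim{3}{In a family of shortcuts of gain $\sigma$ with pairwise disjoint
feet, a member with a shortest foot is linked to at most $4|D|$ others.}

Let $[a,e]$ be a shortest foot. Take three feet $[a_1,e_1]$, $[a_2,e_2]$,
$[a_3,e_3]$ in increasing order, all on the same side of $[a,e]$. Then
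$a_3-e_1>e_2-a_2\ge e-a$. If they lie to the right of $[a,e]$, this gives
$a_3-e>e_1-a$. If they lie to the left, it gives $a-e_1>e-a_3$. In both cases,
the windows that the first and the third form with $[a,e]$ are disjoint. So
each element of $D$ lies in at most two windows on each side. This proves (3).

\claim{4}{A family of shortcuts of gain $\sigma$ with pairwise disjoint feet
has at most $25c^4$ members.}

Select a member with a shortest foot, discard it and the members linked to it,
and repeat. By (3), each round removes at most $4|D|+1\le25c^3$ members. If (4)
is false, we therefore select $c+1$ shortcuts, no two of which are linked. By
(2), they are pairwise anticomplete, and so are the subpaths of $C$ that they
replace. Using $j$ of them at the same time thus gives a hole of gain
$j\sigma$, for each $j=1,\dots,c+1$. This contradicts $|\Sigma|=c$, and proves
(4).

\medskip
Finally, apply (1) to the indices $i\le r-2$ that are multiples of $3$. Since
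$b_{i+3}>b_{i+1}+1$, we obtain at least $(r-1)/3$ shortcuts with pairwise
disjoint feet. There are $c$ possible gains, so (4) gives $(r-1)/3\le25c^5$.
\qed

\subsection{Algorithmic consequences}

\begin{algo}\label{a:holes}\mbox{}
\begin{description}
\item[\sc Input:] A graph $G$ and an integer $k\ge1$.
\item[\sc Output:] The $k$ smallest hole lengths of $G$ (all of them if there
are fewer than $k$), with a hole of each of these lengths.
\item[\sc Method:] Consider all sequences of vertices $(v,y_0,\dots,y_r)$ with
$1\le r\le75(k-1)^5+1$. For each of them, start with the one-vertex path
$H=y_0$, and for $i=0,\dots,r-1$ do the following.
\begin{enumerate}
\item Starting from $G$, delete $v$, the vertices of $H-y_i$, and all their
neighbours, except $y_i$ and $y_r$.
\item Append to $H$ the lightest path from $y_i$ to $y_{i+1}$ in what remains.
Abandon the sequence if there is no such path.
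\end{enumerate}
If $v$ and the final $H$ induce a hole, store it. At the end, return the $k$
smallest lengths that have been stored, with their holes.
\item[\sc Complexity:] $n^{O(k^5)}$.
\end{description}
\end{algo}

\begin{proof}
Only holes are stored. Let $\ell$ be one of the $k$ smallest hole lengths, and
let $C$ be the lightest hole of length $\ell$. Theorem~\ref{t:steps} applies
with $c\le k-1$. So at some point the algorithm considers the sequence
$(v,q_{b_0},\dots,q_{b_r})$ given by the breakpoints of $C$. By induction on
$i$, Step~1 builds $G_{b_i}$ and Step~2 appends $Q[b_i,b_{i+1}]$. Hence $C$ is
stored. There are $n^{O(k^5)}$ sequences, and each takes polynomial time.
\end{proof}

This proves Theorem~\ref{t:B}. Since triangles are easy to detect, we also
obtain the following.

\begin{corollary}
For each fixed $k$, one can decide in polynomial time:
\begin{enumerate}
\item[(a)] whether a graph has induced cycles of $k$ different lengths;
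\item[(b)] whether it has a hole longer by at least $k$ than its shortest hole;
\item[(c)] whether the lengths of all its holes belong to a list of $k$
integers given with the input.
\end{enumerate}
\end{corollary}

\begin{proof}
In each case the answer can be read from the $k+1$ smallest hole lengths,
together with a test for triangles in case (a).
\end{proof}

\section{Hard problems}

Chen and Flum~\cite{CF} proved that two problems are W[1]-complete with
parameter $\ell$: deciding whether a graph has an induced path of length
$\ell$, and deciding whether it has an induced cycle of length $\ell$.

\begin{theorem}
Unless $\mathrm{FPT}=\mathrm{W}[1]$, neither the problem of Theorem~\ref{t:A}
nor that of Theorem~\ref{t:B} can be solved in time $f(k)\,n^{O(1)}$ with $f$
computable.
\end{theorem}

\begin{proof}
Let $\ell\ge4$. Add to $G$ a vertex adjacent to all the others, and call the
result $G'$. In $G'$, non-adjacent vertices are at distance $2$, and no induced
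path of length at least $3$ uses the new vertex. So $G$ has an induced path of
length $\ell$ if and only if $G'$ has a detour with $k=\ell-2$ between some two
non-adjacent vertices.

For holes, $\ell$ is a hole length of $G$ if and only if it is one of the
$\ell-3$ smallest.
\end{proof}

\section{Open questions}

Theorem~\ref{t:B} gives the smallest lengths, whereas Algorithm~\ref{a:detour}
may stop at a thin detour that is far from shortest.

\begin{question}
For fixed $k$, can a shortest detour be found in polynomial time?
\end{question}

The proof of Theorem~\ref{t:steps} uses holes that avoid the vertex $v$. It
therefore does not carry over to paths with prescribed ends.

\begin{question}
For fixed $k$, can one decide in polynomial time whether two given vertices are
joined by induced paths of $k$ different lengths?
\end{question}

Finally, our method does not settle the detection of holes whose length is a
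multiple of three, a problem raised in~\cite{CSS,CS}. The holes shorter than a
shortest such hole may have arbitrarily many lengths, and
Theorem~\ref{t:steps} then gives no constant bound.

\bigskip\hrule\medskip
\noindent\textbf{Abstract:} For every fixed $k$, we give a polynomial algorithm
that finds an induced path between two given vertices whose length exceeds
their distance by at least $k$, when there is one. Berger, Seymour and Spirkl
had treated $k=1$, and the problem was open already for $k=3$. We also compute
in polynomial time the $k$ smallest hole lengths of a graph. In particular we
detect induced cycles of $k$ different lengths, which Chudnovsky and Maier had
done for $k=3$. Neither problem is fixed-parameter tractable unless
$\mathrm{FPT}=\mathrm{W}[1]$.

\medskip\noindent\textbf{Keywords:} induced path, detour, hole, shortest path,
detection algorithm.

\end{document}
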